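\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Exceptional sets for restricted projection families]{Exceptional sets for restricted projection families via entropy profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi_\theta$ be the orthogonal projection of $\R^3$ onto $\gamma(\theta)^\perp$, where $\gamma$ is a $C^2$ curve in $S^2$ with nonvanishing geodesic curvature. For analytic $A\subseteq\R^3$ and $s\le\min\{\dim A,2\}$, the set of $\theta$ with $\dim\pi_\theta(A)<s$ is shown to have dimension at most $\max\{3s/2-\dim A,0\}$, and also at most $\max\{2s-\dim A-1,3/4\}$. This improves the estimate of Gan, Guo, Guth, Harris, Maldague and Wang for $s<2$, and is best possible whenever $2s-\dim A-1\ge3/4$. Corresponding bounds, also sharp in a range, are obtained for projections onto the lines spanned by $\gamma(\theta)$.
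\end{abstract}

\maketitle

\section{Introduction}

This article bounds the size of the set of directions in which a restricted family of projections of $\R^3$ lowers Hausdorff dimension. For projections of a planar set $A$ onto lines, Marstrand~\cite{marstrand} showed that almost every image has dimension $\min\{\dim A,1\}$. The study of the exceptional directions began with Kaufman~\cite{kaufman}, and the sharp estimate was found by Ren and Wang~\cite{RW}, building on work of Orponen and Shmerkin~\cite{OS}.

Throughout, $\gamma$ is a $C^2$ curve in $S^2$, defined on a compact interval, with $\det(\gamma,\gamma',\gamma'')$ nonvanishing. The model is $\gamma_\circ(\theta)=\frac1{\sqrt2}(\cos\theta,\sin\theta,1)$. Let $\pi_\theta$ be the orthogonal projection onto $\gamma(\theta)^\perp$, and put
\[ E_s(A)=\{\theta:\dim\pi_\theta(A)<s\}. \]

\begin{theorem}\label{main}
If $A\subseteq\R^3$ is analytic and $0<s\le\min\{\dim A,2\}$, then
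\begin{equation}\label{first}
\dim E_s(A)\le\max\left\{\frac{3s}2-\dim A,\,0\right\},
\end{equation}
and
\begin{equation}\label{second}
\dim E_s(A)\le\max\left\{2s-\dim A-1,\,\frac34\right\}.
\end{equation}
\end{theorem}

The earlier results are as follows. F\"assler and Orponen~\cite{FO} conjectured that $\dim\pi_\theta(A)=\min\{\dim A,2\}$ for a.e.~$\theta$. After partial results of Oberlin and Oberlin~\cite{oberlin} and of Orponen and Venieri~\cite{OV}, Harris~\cite{harris} proved for $\gamma_\circ$ the a.e.~lower bound
\[ \dim\pi_\theta(A)\ge\max\left\{\frac{4\dim A}9+\frac56,\frac{2\dim A+1}3\right\},\qquad \frac32<\dim A<\frac52 . \]
The conjecture was then settled by Gan, Guo, Guth, Harris, Maldague and Wang~\cite{GGGHMW}, who showed that
\begin{equation}\label{old}
\dim E_s(A)\le\max\{1+s-\dim A,0\},\qquad s<2 .
\end{equation}
Apart from the bound $\dim E_s(A)\le s$ given by Kaufman's method, I know of no better estimate for general sets. The recent theorem of Cohen, Shmerkin, Wang and Zakharov~\cite{CSWZ} on fractal families of projections requires non-concentration near Schubert cycles at all scales, which fails for measures on a smooth curve in $S^2$.

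For $s<2$, inequality \eqref{first} is strictly stronger than \eqref{old} whenever the right-hand side of \eqref{old} is positive. The difference is clearest when $s=\dim A\le2$, where \eqref{old} gives only the trivial bound $1$. In this case Theorem~\ref{main} says that $\dim\pi_\theta(A)=\dim A$ outside a set of dimension at most $\frac12\dim A$, and outside a set of dimension at most $\dim A-1$ if $\dim A\ge7/4$.

Variants of the examples of Kaufman and Mattila~\cite{KM} give the following lower bounds.

\begin{proposition}\label{examples}
Let $0<a<3$ and $0<s\le\min\{a,2\}$, and let $\mathcal E(a,s)$ be the supremum of $\dim E_s(A)$ over compact sets $A$ of dimension $a$. Then $\mathcal E(a,s)\ge2s-a-1$ for every $\gamma$. If $\gamma=\gamma_\circ$, then also $\mathcal E(a,s)\ge s-2a/3$.
\end{proposition}

Hence, for every curve $\gamma$,
\[ \mathcal E(a,s)=2s-a-1\qquad\text{whenever}\qquad 2s-a-1\ge3/4 . \]
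For $\gamma_\circ$, the bound \eqref{first} is always within a factor $3/2$ of the truth, and $\mathcal E(a,s)=0$ exactly when $s\le2a/3$. Theorem~\ref{main} does not determine $\mathcal E(a,s)$ in general, and I was unable to answer the following question when its right-hand side lies strictly between $0$ and $3/4$, apart from the case $s=2$.

\begin{problem}\label{open}
Is it true that $\mathcal E(a,s)\le\max\{s-2a/3,\,2s-a-1,\,0\}$?
\end{problem}

The method applies equally to the projections $\rho_\theta(x)=\langle x,\gamma(\theta)\rangle$ onto lines.

\begin{theorem}\label{lines}
If $A\subseteq\R^3$ is analytic and $0<s\le\min\{\dim A,1\}$, then the dimension of $\{\theta:\dim\rho_\theta(A)<s\}$ is at most
\[ \min\left\{\max\left\{\frac{3s-\dim A}2,0\right\},\ \max\left\{2s-\dim A,\frac34\right\}\right\}. \]
This is best possible, for every $\gamma$, whenever $2s-\dim A\ge3/4$.
\end{theorem}

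Here the previous bounds were $s$, due to Pramanik, Yang and Zahl~\cite{PYZ}, and $\max\{1+(s-\dim A)/2,0\}$, due to Gan, Guth and Maldague~\cite{GGM}. The quantity $(3s-\dim A)/2$ appears in the work of Green, Harris, Ou, Ren and Tammen~\cite{GHORT}. It is the bound predicted by their conjecture on circular and sine wave Furstenberg sets; see~\cite{xie} for recent progress on that conjecture.

The proof encodes a counterexample in a Lipschitz function $H$ of three variables, the limiting entropy of $A$ with respect to boxes aligned with the Frenet frame of $\gamma$. At a point where $H$ is differentiable, the planar theorem of Ren and Wang gives an inequality between its partial derivatives. What remains is a real variable problem, in which a reflection of $H$ exchanges planes and lines. Passing from regular pieces to general sets through a branching function is the strategy of~\cite{OS,RW}. Submodular branching functions of several variables were used by Cohen, Pohoata and Zakharov~\cite{CPZ}, and submodularity for anisotropic boxes by B\'enard and He~\cite{BH}. The real variable argument is modelled on the continuous form of Mann's theorem on the density of sumsets~\cite{macbeath}.

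Section~\ref{sectplanes} contains the proof of Theorem~\ref{main}, and Section~\ref{sectlines} that of Theorem~\ref{lines}. The examples are in Appendix~\ref{appendix}.

\subsection{Notation}
Hausdorff dimension is denoted by $\dim$, with $\dim\emptyset=0$, and Hausdorff content by $\mathcal H^t_\infty$. Logarithms are to base $2$, and $u_+=\max\{u,0\}$. Coordinates in $\R^3$ are numbered $0,1,2$, with standard basis $e_j$ and partial derivatives $\partial_j$.

A nonempty finite family $\mathcal P$ of dyadic $\delta$-cubes is a $(\delta,d,C)$-set if every ball of radius $\rho\in[\delta,1]$ meets at most $C\rho^d\#\mathcal P$ of its members. A dyadic $\delta$-tube is the union of the lines in $\R^2$ whose slope and intercept lie in a given dyadic $\delta$-square of $[-1,1]\times\R$. A family of tubes is a $(\delta,d,C)$-set if the corresponding family of squares is.

\section{Projections onto the planes \texorpdfstring{$\gamma(\theta)^\perp$}{gamma-perp}}\label{sectplanes}

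\subsection{Setup and preliminaries}
By countable stability of dimension, it may be assumed that $\gamma$ has unit speed and domain $[0,L]$, with $L\le1$. The two kinds of projection are indexed by their rank $k$. Put
\[ (f_0,f_1,f_2)=\begin{cases}(\gamma\times\gamma',\gamma',\gamma),&k=2,\\(\gamma,\gamma',\gamma\times\gamma'),&k=1,\end{cases}\qquad P_\theta(x)=\big(\langle x,f_j(\theta)\rangle\big)_{0\le j<k}. \]
Thus $P_\theta$ is $\pi_\theta$, written in coordinates, or $\rho_\theta$. In both cases the Frenet equations read
\[ f_0'=c_0f_1,\qquad f_1'=-c_0f_0+c_1f_2,\qquad f_2'=-c_1f_1, \]
with $c_0,c_1$ continuous and nonvanishing. So the functions $M_{ij}(\theta,\phi)=\langle f_i(\theta),f_j(\phi)\rangle$ satisfy
\begin{equation}\label{frenet}
|M_{ij}|\lesssim|\theta-\phi|^{|i-j|},\qquad \frac{\partial}{\partial\theta}\frac{M_{i,i+1}}{M_{ii}}=c_i(\theta)+O(|\theta-\phi|),
\end{equation}
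the second for $i=0,1$ and $|\theta-\phi|$ small.

\begin{definition}
Let $0<t<1$. A \emph{$t$-profile} is a pair of functions $H:\R^3\to\R$ and $\sigma:[0,1]\to\R$, both vanishing at the origin, with the following properties.
\begin{enumerate}[(P1)]
\item $\sigma$ is nondecreasing and $1$-Lipschitz, and $\sigma(r)\ge tr$ for all $r$.
\item $H$ is nondecreasing and $1$-Lipschitz in each variable. The increment of $H$ over an interval in one variable is a nonincreasing function of each of the other two variables.
\item $H$ has slope $0$ in $x_j$ where $x_j<0$, and slope $1$ in $x_j$ where $x_j>1$.
\item Let $r$ and $\alpha-r$ lie in $(0,1)$. Suppose that $H$ is differentiable at $(\alpha,\alpha-r,\alpha-2r)$ with gradient $(h_0,h_1,h_2)$, and that $\tau=\sigma'(r)$ exists and is positive. Then for $i=0,1$,
\[ h_{i+1}>0\quad\Longrightarrow\quad h_i\ge\min\{1,h_{i+1}+\tau\}. \]
\end{enumerate}
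\end{definition}

The theorems follow from the next two propositions.

\begin{proposition}\label{existence}
Let $a,s,t>0$ and let $A\subseteq\R^3$ be analytic. Suppose that $\dim A>a$ and $\dim\{\theta:\dim P_\theta(A)<s\}>t$. Then there is a $t$-profile with $H(1,1,1)\ge a$ such that, for all $x\in[0,1]$,
\begin{align}
\label{KT2} H(1,1,0)-H(x,x,0)&\le s(1-x)\qquad\text{if }k=2,\\
\label{KT1} H(1,0,0)-H(x,0,0)&\le s(1-x)\qquad\text{if }k=1.
\end{align}
\end{proposition}

\begin{proposition}\label{core}
Let $(H,\sigma)$ be a $t$-profile, and put $\kappa=1$ if $t>3/4$ and $\kappa=2$ otherwise. Let $y\in(0,1]$ and $s<1$, and suppose that
\[ H(y,0,0)-H(x,0,0)\le s(y-x)\qquad\text{for all }x\in[0,y]. \]
Then $H(y,y,y)-H(y,0,0)\le\kappa(s-t)_+\,y$.
\end{proposition}

Proposition~\ref{existence} is proved in Subsections~\ref{construction} and~\ref{local}, and Proposition~\ref{core} in Subsection~\ref{realvariable}. The only deep input is the following theorem. It is obtained from the cited statement by pigeonholing the numbers $\#\mathcal T(p)$, which are at least $\delta^{-\tau+\eta}$.

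\begin{theorem}[{\cite[Theorem~4.1]{RW}}]\label{renwang}
Given $\tau\in(0,1]$, $d\in(0,2]$ and $\epsilon_0>0$, there is $\eta\in(0,\epsilon_0)$ such that the following holds for all small dyadic $\delta$. Let $\mathcal P$ be a $(\delta,d,\delta^{-\eta})$-set of squares in $[0,1)^2$. For each $p\in\mathcal P$, let $\mathcal T(p)$ be a $(\delta,\tau,\delta^{-\eta})$-set of dyadic $\delta$-tubes meeting $p$. Then
\[ \#\bigcup_{p\in\mathcal P}\mathcal T(p)\ge\delta^{-\tau-\min\{d,(d+\tau)/2,1\}+\epsilon_0}. \]
\end{theorem}

Two standard discretisation lemmas are also needed.

\begin{lemma}[{\cite[Lemma~2]{GGGHMW}}]\label{cover}
A bounded set in $\R$ or $\R^2$ of dimension less than $s$ can be covered, for any $n_0$, by dyadic cubes of side at most $2^{-n_0}$ in such a way that, for all $0\le l\le n$, each dyadic cube of side $2^{-l}$ contains at most $2^{s(n-l)}$ cubes of the cover of side $2^{-n}$.
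\end{lemma}

\begin{lemma}[{\cite[Lemma~3.13]{FO}}]\label{frostman}
If $B\subseteq[0,1]$ has $\mathcal H^t_\infty(B)>0$ and $0<\delta<1$, then $B$ has a $\delta$-separated subset of cardinality $\gtrsim\mathcal H_\infty^t(B)\delta^{-t}$ with $\lesssim(\rho/\delta)^t$ points in each interval of length $\rho\ge\delta$.
\end{lemma}

\subsection{Main part of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $E_s(A)$ is a countable union of sets $E_{s'}(A)$ with $s'<s$, it may be assumed that $s<\min\{\dim A,2\}$ and $\dim E_s(A)>0$. Choose
\[ s<a<\dim A,\qquad 0<t<\dim E_s(A),\qquad 0<\zeta<a-s, \]
and let $(H,\sigma)$ be given by Proposition~\ref{existence} with $k=2$. Then $H(1,1,1)-H(1,1,0)>\zeta$. So the function $x\mapsto H(1,1,x)-\zeta x$ attains its minimum on $[0,1]$ at some $x_*<1$. Put $y=1-x_*$ and
\[ H^*(x_0,x_1,x_2)=x_0+x_1+x_2+H(1-x_2,1-x_1,1-x_0)-H(1,1,1). \]
The pair $(H^*,\sigma)$ is again a $t$-profile. Indeed, (P2) and (P3) are immediate. The reflection preserves the set of points occurring in (P4) and the value of $r$, and it replaces the gradient $(h_0,h_1,h_2)$ by $(1-h_2,1-h_1,1-h_0)$. The implication in (P4) says that $h_i-h_{i+1}\ge\tau$ whenever $h_{i+1}>0$ and $h_i<1$, so the reflection exchanges the cases $i=0$ and $i=1$.

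By the choice of $x_*$, for $0\le x\le y$,
\[ H^*(y,0,0)-H^*(x,0,0)=y-x-\big[H(1,1,1-x)-H(1,1,x_*)\big]\le(1-\zeta)(y-x). \]
On the other hand, (P2) and \eqref{KT2} give
\begin{align*}
H^*(y,y,y)-H^*(y,0,0)&=2y-\big[H(1,1,x_*)-H(x_*,x_*,x_*)\big]\\
&\ge2y-\big[H(1,1,0)-H(x_*,x_*,0)\big]\ge(2-s)y .
\end{align*}
Proposition~\ref{core}, applied to $H^*$, now yields $2-s\le\kappa(1-\zeta-t)_+$. As $s<2$, this means that
\[ t\le1-\zeta-\frac{2-s}\kappa . \]
Hence $t\le s/2-\zeta$ in all cases, and $t\le s-1-\zeta$ if $t>3/4$. Letting $\zeta\to a-s$, $a\to\dim A$ and $t\to\dim E_s(A)$ proves \eqref{first} and \eqref{second}.
\end{proof}

\subsection{Construction of the profile}\label{construction}
This subsection proves all of Proposition~\ref{existence} except (P4). Let $E=\{\theta:\dim P_\theta(A)<s\}$, so that $\mathcal H^t_\infty(E)>0$. By Frostman's lemma and a translation, there is a probability measure $\mu$ on a subset $A_0$ of $A\cap[0,1)^3$ with $\mu(B(x,\rho))\lesssim\rho^a$.

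Fix $n_0\ge2$. For each $\theta\in E$ cover $P_\theta(A_0)$ as in Lemma~\ref{cover}, and let $D_{\theta,n}$ be the union of the cubes of side $2^{-n}$ in the cover. There is $n(\theta)\ge n_0$ with $\mu(P_\theta^{-1}D_{\theta,n(\theta)})\ge n(\theta)^{-2}$. For some $n\ge n_0$, the set $\{\theta\in E:n(\theta)=n\}$ has content at least $n^{-2}\mathcal H^t_\infty(E)$. Let $\Theta_n$ be the subset of it given by Lemma~\ref{frostman} with $\delta=2^{-n}$. Letting $n_0\to\infty$ gives an unbounded sequence of such $n$, and all limits below are taken along a subsequence of it.

Under a probability $\mathbb P=\mathbb P_n$, let $\theta$ and $X$ be independent. Here $\theta$ is uniform on $\Theta_n$, and the law of $X$ is obtained by spreading the $\mu$-mass of each dyadic cube of side $2^{-n}$ uniformly over that cube. Let $W$ be the cube of this generation containing $X$. The event $\Omega$ that $W$ meets $P_\theta^{-1}D_{\theta,n}$ has probability at least $n^{-2}$. For $\rho\in[0,1]$, a parameter $\phi$ and $x\in\R^3$, define
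\[ \theta_\rho=2^{-\lfloor\rho n\rfloor}\big\lfloor2^{\lfloor\rho n\rfloor}\theta\big\rfloor,\qquad \xi_\phi(x)=\Big(\big\lfloor2^{\lfloor x_jn\rfloor}\langle X,f_j(\phi)\rangle\big\rfloor\Big)_{j=0,1,2}. \]
So $\xi_\phi(x)$ records the box containing $X$ in a grid of boxes with sides $\sim2^{-x_jn}$, aligned with the frame at $\phi$.

The \emph{information} of a discrete random variable is minus the logarithm of the probability of the value it takes. List the variables $\theta$, $\theta_\rho$ and $(\theta,\xi_\theta(x))$, with $\rho$ and $x$ rational, as $V_1,V_2,\dotsc$. Each $V_j$ takes at most $2^{C_jn}$ values, so its information is at most $(C_j+1)n$ outside an event of probability $2^{-n}$. Let $J=J(n)$ tend to infinity sufficiently slowly. Pigeonholing the integer parts of the informations of $V_1,\dots,V_J$ gives an event $\Omega'\subseteq\Omega$, with $\mathbb P(\Omega')\ge2^{-o(n)}$, on which these integer parts are constant and at most $(C_j+1)n$.

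From now on, probabilities refer to $Q=\mathbb P(\,\cdot\mid\Omega')$. Write $\iota(V)$ for the information of $V$ with respect to $Q$, and $\iota(V\mid U)=\iota(U,V)-\iota(U)$. The expectations of these quantities are the Shannon entropies. Errors written $o(n)$ in statements about $\iota$ are meant in probability.

For any discrete $V$, every value $v$ has $Q(V=v)\le2^{o(n)}\mathbb P(V=v)$. The values with $Q(V=v)<\mathbb P(V=v)/n$ have total $Q$-probability at most $1/n$. Therefore
\begin{equation}\label{PQ}
\text{the informations of $V$ with respect to $\mathbb P$ and $Q$ differ by $o(n)$.}
\end{equation}
After passing to a diagonal subsequence, there are thus constants $\sigma(\rho)$ and $H(x)$ with
\begin{equation}\label{limits}
\iota(\theta_\rho)=n\sigma(\rho)+o(n),\qquad\iota(\xi_\theta(x)\mid\theta)=nH(x)+o(n),
\end{equation}
for rational $\rho$ and $x$. The variables $\iota(V_j)/n$ are uniformly integrable, so the normalised entropies have the same limits. Consequently $\sigma$ and $H$ vanish at the origin, and are nondecreasing and $1$-Lipschitz in each variable. An increment of $H$ in one variable is a limit of normalised conditional entropies, and these decrease under further conditioning. Hence the continuous extensions of $\sigma$ and $H$ satisfy (P2). Since information increases under refinement, \eqref{limits} holds for all real $\rho\in[0,1]$ and $x\in\R^3$.

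Each value of $\theta_\rho$ has $\mathbb P$-probability $\lesssim n^22^{-t\rho n}$, so \eqref{PQ} gives (P1). Likewise the entropy of $W$ given $\theta$ is at least $an-o(n)$. Given $\theta$, the variable $\xi_\theta(1,1,1)$ determines $W$ up to $O(1)$ choices, so $H(1,1,1)\ge a$.

If $x_j\le0$, the $j$th entry of $\xi_\theta(x)$ takes $O(1)$ values, which gives the first half of (P3). For the second half, let $\bar x_j=\min\{x_j,1\}$. Under $\mathbb P$, the point $X$ is uniform in $W$ given $(\theta,W)$. So by \eqref{PQ} the entropy of $\xi_\theta(x)$ given $(\theta,W)$ is at least $n\sum_j(x_j-1)_+-o(n)$. Since $(\theta,W)$ determines $\xi_\theta(\bar x)$ up to $O(1)$ choices, $H(x)-H(\bar x)\ge\sum_j(x_j-1)_+$. The opposite inequality follows from (P2).

Finally, on $\Omega$ the point $P_\theta(X)$ lies within $O(2^{-n})$ of $D_{\theta,n}$. If $k=2$, then by Lemma~\ref{cover} there are $\lesssim2^{s(1-x)n}$ possible values of $\xi_\theta(1,1,0)$ once $\theta$ and $\xi_\theta(x,x,0)$ are known. This gives \eqref{KT2}, and \eqref{KT1} is proved in the same way.

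\subsection{The local inequality}\label{local}
It remains to verify (P4). Three facts will be used.
\begin{enumerate}[(a)]
\item If $U$ determines $V$ up to $O(1)$ choices, then $\iota(V\mid U)=o(n)$, by Markov's inequality.
\item If $U$ is a discrete function of $(X,\theta_\rho)$, then $\iota(U\mid\theta_\rho)=\iota(U\mid\theta)+o(n)$. To see this, note that $Q$ has density at most $2^{o(n)}$ with respect to a product measure, so the mutual information of $X$ and $\theta$ is $o(n)$. The mean of $\iota(U\mid\theta_\rho)-\iota(U\mid\theta)$ is a conditional mutual information bounded by this, and its negative part has mean $O(1)$.
\item Suppose that $|\phi-\phi'|\lesssim2^{-\rho n}$ and $\rho\ge\max\{|x_0-x_1|,|x_1-x_2|\}$. Then, given $\phi$ and $\phi'$, the variables $\xi_\phi(x)$ and $\xi_{\phi'}(x)$ determine each other up to $O(1)$ choices. This holds because $|M_{ij}|2^{-x_jn}\lesssim2^{-x_in}$, by \eqref{frenet}.
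\end{enumerate}
Together with \eqref{limits}, these give
\begin{equation}\label{joint}
\iota\big(\theta_{\rho'},\xi_{\theta_\rho}(x)\big)=n\big(\sigma(\rho')+H(x)\big)+o(n)
\end{equation}
whenever $\max\{|x_0-x_1|,|x_1-x_2|\}\le\rho\le\rho'\le1$.

Let $x=(\alpha,\alpha-r,\alpha-2r)$, $h_j$ and $\tau$ be as in (P4). Suppose that $h_{i+1}>0$, and put $d=h_i+h_{i+1}$. It suffices to show that
\begin{equation}\label{goal}
h_i\ge\min\{d,(d+\tau)/2,1\},
\end{equation}
since $h_i<d$. Fix $\epsilon_0>0$ and take $\eta$ from Theorem~\ref{renwang}. Choose $\epsilon<\min\{r,1-r\}$ so small that $H$ and $\sigma$ are within $\eta\epsilon/100$ of their linearisations at $x$ and $r$, at all points within distance $3\epsilon$. Let $\delta=2^{-\lfloor\epsilon n\rfloor}$. Put $x'=x+\epsilon e_2$ if $i=0$, and $x'=x$ if $i=1$. The consecutive coordinates of $x'+u(e_i+e_{i+1})$ then differ by at most $r$ for $0\le u\le\epsilon$, and those of $x'+\epsilon e_i$ differ by at most $r+\epsilon$.

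Let $\phi=\theta_r$, $\phi'=\theta_{r+\epsilon}$ and $\mathcal C=(\phi,\xi_\phi(x'))$. Put $L_j=2^{\lfloor x_j'n\rfloor}$, and let $Y_j$ be the fractional part of $L_j\langle X,f_j(\phi)\rangle$. Expanding $f_i(\phi')$ in the frame at $\phi$ gives, with $M_{ij}=M_{ij}(\phi',\phi)$,
\begin{equation}\label{linearise}
\frac{L_i\langle X,f_i(\phi')\rangle}{M_{ii}}=Y_i+cY_{i+1}+b+O(\delta),\qquad c=\frac{L_iM_{i,i+1}}{L_{i+1}M_{ii}},
\end{equation}
where $b$ depends only on $\mathcal C$ and $\phi'$. The error term comes from the third coordinate. By \eqref{frenet} it is $\lesssim L_02^{-2rn}/L_2\sim\delta$ if $i=0$, and $\lesssim L_12^{-rn}/L_0\lesssim\delta$ if $i=1$. Also by \eqref{frenet}, $|c|<K$ for a constant $K\ge1$, and for fixed $\phi$ the number $c$ is a bi-Lipschitz function of $2^{rn}\phi'$.

Consider the point $Y=(Y_{i+1},Y_i/K)\in[0,1)^2$ and the line through $Y$ of slope $-c/K$. For $0\le u\le\epsilon$, let $p_u$ and $J_u$ be the dyadic square and interval of side $2^{-\lfloor un\rfloor}$ which contain $Y$ and this slope, respectively. Let $T$ be the dyadic $\delta$-tube corresponding to the slope and intercept of the line. Given $\mathcal C$, and up to $O(1)$ choices, $p_u$ is equivalent to $\xi_\phi(x'+ue_i+ue_{i+1})$ and $J_u$ is equivalent to $\theta_{r+u}$. By (c) and \eqref{linearise}, the variable $(\phi',\xi_{\phi'}(x'+\epsilon e_i))$ determines $(\mathcal C,T)$ up to $O(1)$ choices.

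Fix a finite grid in $[0,\epsilon]$ containing $0$ and $\epsilon$, with spacing at most $\eta\epsilon/10$. By (a), \eqref{joint} and the choice of $\epsilon$, the following hold for all $u$ in the grid, on an event $\mathcal G$ whose probability tends to $1$:
\begin{equation}\label{three}
\begin{aligned}
|\iota(p_u\mid\mathcal C)-dun|&\le\eta\epsilon n/10,\\
|\iota(J_u\mid\mathcal C,p_\epsilon)-\tau un|&\le\eta\epsilon n/10,\\
\iota(T\mid\mathcal C)-(\tau+h_i)\epsilon n&\le\eta\epsilon n/10 .
\end{aligned}
\end{equation}
For large $n$, fix a value of $\mathcal C$ such that the conditional probability $Q'=Q(\,\cdot\mid\mathcal C)$ has $Q'(\mathcal G)\ge1/2$. Let $\mathcal P$ be the set of values $p$ of $p_\epsilon$ with $Q'(\mathcal G\mid p_\epsilon=p)\ge1/4$. These have total $Q'$-probability at least $1/4$. For $p\in\mathcal P$, let $\mathcal T(p)$ be the set of values of $T$ which occur on $\mathcal G$ together with $p_\epsilon=p$.

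By the first line of \eqref{three}, $\#\mathcal P\gtrsim\delta^{-d+\eta/10}$. For $u$ in the grid, a dyadic square of side $2^{-\lfloor un\rfloor}$ contains $\lesssim2^{-dun}\delta^{-d-\eta/5}$ members of $\mathcal P$. Passing to scales between those of the grid costs a factor $\lesssim\delta^{-\eta/5}$, so $\mathcal P$ is a $(\delta,d,\delta^{-\eta})$-set. The same argument applies to the second line of \eqref{three}, under the probability $Q'(\,\cdot\mid p_\epsilon=p)$. Since only $O(1)$ tubes with a given slope interval meet $p$, it shows that each $\mathcal T(p)$ is a $(\delta,\tau,\delta^{-\eta})$-set. By the third line, $\#\bigcup_p\mathcal T(p)\lesssim\delta^{-\tau-h_i-\eta/10}$. Theorem~\ref{renwang} therefore gives \eqref{goal} up to an error of $2\epsilon_0$. As $\epsilon_0$ is arbitrary, Proposition~\ref{existence} is proved.

\subsection{The inequality for profiles}\label{realvariable}
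This subsection proves Proposition~\ref{core}. Property (P2) will be used repeatedly in the following form. If $\partial_jH$ exists at two points with the same $j$th coordinate, and the other coordinates of the first point are at least those of the second, then $\partial_jH$ is no larger at the first point than at the second.

Since (P4) concerns only points of a plane, Rademacher's theorem needs a supplement.

\begin{lemma}\label{diff}
$H$ is differentiable at $(\alpha,\alpha-r,\alpha-2r)$ for a.e.~$(\alpha,r)\in\R^2$.
\end{lemma}

\begin{proof}
For a.e.~$\alpha$, the derivative $d(u,v)=\partial_0H(\alpha,u,v)$ exists for all rational $u,v$. Fix such an $\alpha$ and put
\begin{align*}
d^+(r)&=\inf\{d(u,v):u<\alpha-r,\ v<\alpha-2r\},\\
d^-(r)&=\sup\{d(u,v):u>\alpha-r,\ v>\alpha-2r\}.
\end{align*}
By (P2), $d^-(r)\le d^+(r)\le d^-(r')$ for $r<r'$. So $d^-(r)=d^+(r)$ for all but countably many $r$. For such $r$ let $x=(\alpha,\alpha-r,\alpha-2r)$. By (P2), an increment of $H$ in the first variable near $x$ lies between the corresponding increments at rational $(u,v)$ of the two kinds above. Hence
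\[ H(x+w+he_0)-H(x+w)=d^+(r)h+o(|w|+|h|) \]
as $w\to0$ in $\R^3$ and $h\to0$ in $\R$. By Rademacher's theorem, the restriction of $H$ to the plane $x_0-2x_1+x_2=0$ is differentiable a.e. Since $e_0$ is transverse to this plane, the lemma follows.
\end{proof}

Write $h_j(\alpha,r)=\partial_jH(\alpha,\alpha-r,\alpha-2r)$ and $g(\alpha)=\partial_0H(\alpha,0,0)$. Let $N$ be the set of $\alpha\in(0,y)$ such that $g(\alpha)<1$ and the conclusion of Lemma~\ref{diff} holds for a.e.~$r$. Thus $g=1$ a.e.~on $(0,y)\setminus N$. Let $\overline N$ be the support of Lebesgue measure restricted to $N$. Since $s<1$, the hypothesis of the proposition gives $y\in\overline N$.

Let $\alpha\in N$. By (P2) and (P3), $h_0(\alpha,r)\le g(\alpha)<1$ for a.e.~$r\in(0,\alpha)$. If $\sigma'(r)>0$, then applying (P4) with $i=0$, and then with $i=1$, gives
\begin{equation}\label{hole}
h_j(\alpha,r)\le\big(g(\alpha)-\sigma'(r)\big)_+,\qquad j=1,2.
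\end{equation}
In particular $h_j(\alpha,r)\le1-\sigma'(r)$, and this is also true if $\sigma'(r)=0$.

The next lemma is the only place where the number $3/4$ enters.

\begin{lemma}\label{threequarters}
If $t>3/4$, then $h_2(\alpha,r)=0$ for a.e.~$\alpha\in N$ and a.e.~$r\in(0,\alpha)$.
\end{lemma}

\begin{proof}
Suppose not. By (P3), Lemma~\ref{diff} and Fubini, there are $\alpha\in N$ and $r_0>0$ such that $h_2(\alpha,r_0)>0$, the number $v=\alpha-2r_0$ is positive, and $H$ is differentiable at $(v+2r,v+r,v)$ for a.e.~$r$. For $0<r<r_0$, (P2) gives $h_2>0$ at these points. Then (P4) gives $h_1\ge\sigma'(r)$ and $h_0\ge\sigma'(r)$ there. Integrating $2h_0+h_1$ along this line yields
\[ H(\alpha,v+r_0,v)-H(v,v,v)\ge3\sigma(r_0). \]
On the other hand, $H(\alpha,v,v)-H(v,v,v)\le2r_0$. For a.e.~$r\in(r_0,2r_0)$, (P2) gives $\partial_1H(\alpha,\alpha-r,v)\le h_1(\alpha,r)\le1-\sigma'(r)$, so
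\[ H(\alpha,v+r_0,v)-H(\alpha,v,v)\le r_0-\sigma(2r_0)+\sigma(r_0). \]
Hence $4tr_0\le2\sigma(r_0)+\sigma(2r_0)\le3r_0$, a contradiction.
\end{proof}

By (P2), there is a Borel measure $\lambda$ on $(0,y]^2$ with
\[ \lambda\big((u,y]\times(v,y]\big)=H(y,y,y)-H(y,u,v),\qquad0\le u,v<y. \]
Its total mass is the quantity to be bounded, so assume that $\lambda\ne0$. It has no atom at $(y,y)$. For $v_0\in[0,y)$, the $u$-marginal of $\lambda$ restricted to $\{v>v_0\}$ has density $\partial_1H(y,u,v_0)$ on $(0,y)$. The same holds with the two variables exchanged. So $\lambda$ disintegrates as $\int\lambda_u\,du$ on $\{u<y\}$, and as $\int\lambda^v\,dv$ on $\{v<y\}$. The image of $\lambda$ under $(u,v)\mapsto\min\{u,v\}$ has density
\[ z=z_1+z_2,\qquad z_1(u)=\lambda_u\{v\ge u\},\qquad z_2(v)=\lambda^v\{u>v\}. \]
Let $Z$ be the support of this image. It consists of the numbers $\min\{u,v\}$ with $(u,v)\in\supp\lambda$.

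Informally, a point $(u,v)$ stands for a difference of two points of $A$ whose coordinates in the frame at $\theta$ have sizes at most $2^{-yn}$, about $2^{-un}$ and about $2^{-vn}$. Moving $\theta$ by $2^{-rn}$ changes the first coordinate by about $2^{-n\min\{u+r,v+2r\}}$. The following sets record which term in the minimum reaches $\alpha$ last.

For $0<\alpha<y$, put
\[ \Lambda_1(\alpha)=\{u<\alpha,\ 2u-v<\alpha\},\qquad\Lambda_2(\alpha)=\{v<\alpha,\ 2u-v>\alpha\}. \]
These sets partition $\{\min\{u,v\}<\alpha\}$, apart from the line $2u-v=\alpha$, which is $\lambda$-null for all but countably many $\alpha$. The $u$-marginal of $\lambda$ on $\Lambda_1(\alpha)$ and the $v$-marginal of $\lambda$ on $\Lambda_2(\alpha)$ have densities on $(0,\alpha)$ given by
\[ w_1(\alpha,u)=\lambda_u\{v>2u-\alpha\},\qquad w_2(\alpha,v)=\lambda^v\{u>(\alpha+v)/2\}. \]
The first is nondecreasing in $\alpha$ and the second is nonincreasing.

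Let $\alpha\in N$. For rational $v_0\in[0,y)$ and a.e.~$u<\alpha$ with $v_0\ge2u-\alpha$, (P2) gives
\[ \lambda_u\{v>v_0\}=\partial_1H(y,u,v_0)\le h_1(\alpha,\alpha-u). \]
Let $v_0$ decrease to $(2u-\alpha)_+$, and argue in the same way for $w_2$. This gives
\[ w_j(\alpha,x)\le h_j\big(\alpha,(\alpha-x)/j\big)\qquad\text{for a.e.~}x\in(0,\alpha),\quad j=1,2. \]
Put $\sigma_j(\ell)=j\sigma(\ell/j)$, so that $\sigma_j(\ell)\ge t\ell$ and $\sigma_j'(\ell)=\sigma'(\ell/j)$. By \eqref{hole} and Lemma~\ref{threequarters}, the following statements hold for $j=1,2$. They are all that will be used from here on.
\begin{enumerate}[(I)]
\item For $\alpha\in N$ and $0\le x\le\alpha$,
\[ \int_x^\alpha w_j(\alpha,x')\,dx'\le\alpha-x-\sigma_j(\alpha-x). \]
\item For a.e.~$(x,\alpha)$ with $0<x<\alpha<y$, if $w_j(\alpha,x)>0$ and $\sigma_j'(\alpha-x)>0$, then
\[ g(\alpha)\ge\min\{1,w_j(\alpha,x)+\sigma_j'(\alpha-x)\}. \]
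\item If $t>3/4$, then $w_2(\alpha,\cdot)=0$ a.e., for a.e.~$\alpha\in N$.
\end{enumerate}

For $(u,v)\in\supp\lambda$, let $x=\min\{u,v\}$ and $b=\max\{u,2u-v\}$, and define
\[ \Phi_{u,v}(\alpha)=\begin{cases}\sigma_2(\alpha-x),&x\le\alpha\le\min\{b,y\},\\ \sigma(\alpha-u)+\sigma(b-u),&b\le\alpha\le y.\end{cases} \]
The two formulas agree at $\alpha=b$, and (P1) gives $\Phi_{u,v}(\alpha)\ge t(\alpha-x)$.

\begin{lemma}\label{anchor}
If $(u,v)\in\supp\lambda$, then $g\ge\Phi_{u,v}'$ a.e.~on $(\min\{u,v\},y)$. In particular, $\int_x^p(g-t)\ge0$ whenever $x\in Z$ and $x\le p\le y$.
\end{lemma}

\begin{proof}
Let $[\alpha_1,\alpha_2]\subseteq(b,y)$. Then $\Lambda_1(\alpha_1)$ contains a neighbourhood of $(u,v)$. So every neighbourhood of $u$ contains a set of positive measure of points $u'$ with $w_1(\alpha_1,u')>0$, and hence with $w_1(\alpha,u')>0$ for all $\alpha\ge\alpha_1$. For a.e.~such $u'$, (II) gives $g(\alpha)\ge\sigma'(\alpha-u')$ for a.e.~$\alpha\in[\alpha_1,\alpha_2]$. Integrating and letting $u'\to u$ gives
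\[ \int_{\alpha_1}^{\alpha_2}g\ge\Phi_{u,v}(\alpha_2)-\Phi_{u,v}(\alpha_1). \]
If instead $[\alpha_1,\alpha_2]\subseteq(x,\min\{b,y\})$, then $x=v$ and $\Lambda_2(\alpha_2)$ contains a neighbourhood of $(u,v)$. The same argument with $w_2$ gives the same inequality. Lebesgue differentiation completes the proof.
\end{proof}

The aim is now to bound $\int z$ by $\kappa\int(g-t)$. The next lemma does this on intervals in which $Z$ lies to the left of $\overline N$, and the one after it handles the points common to the two sets.

\begin{lemma}\label{window}
Let $p_0\le q\le p_1\le y$, with $p_0\in Z$ and $q\in\overline N$. Suppose that $g=1$ a.e.~on $(p_0,q)$ and $z=0$ a.e.~on $(q,p_1)$. Then
\[ \int_{p_0}^{p_1}z\le\kappa D,\qquad\text{where}\quad D=\int_{p_0}^{p_1}(g-t). \]
\end{lemma}

\begin{proof}
By Lemma~\ref{anchor}, $D\ge0$, so assume that $p_0<q$. Then $N$ has positive measure in every right neighbourhood of $q$. Choose $\alpha\in N$ slightly larger than $q$, such that the line $2u-v=\alpha$ is $\lambda$-null and the conclusion of (III) holds if $t>3/4$. Let $\Lambda_j'$ be the part of $\Lambda_j(\alpha)$ on which $p_0\le\min\{u,v\}\le q$. Then
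\[ \int_{p_0}^{p_1}z=\lambda(\Lambda_1')+\lambda(\Lambda_2'), \]
and the last term vanishes if $t>3/4$. Since $\alpha$ can be taken arbitrarily close to $q$, it suffices to show that $\lambda(\Lambda_j')\le D+2(\alpha-q)$ for $j=1,2$.

Assume that $\lambda(\Lambda_j')>0$. In the support of $\lambda|_{\Lambda_j'}$, choose a point $(u,v)$ with $u$ minimal if $j=1$, and with $v$ minimal if $j=2$. Call this minimal value $x$, so that $p_0\le x\le\alpha$. By (I),
\begin{equation}\label{flux}
\lambda(\Lambda_j')\le\alpha-x-\sigma_j(\alpha-x).
\end{equation}
Let $p=\max\{p_1,\alpha\}$ and $\Phi=\Phi_{u,v}$. If $j=1$ then $b\le\alpha$, so $\Phi(p)-\Phi(\alpha)=\sigma(p-x)-\sigma(\alpha-x)$. If $j=2$ then $b\ge\alpha$ and $x=\min\{u,v\}$, so $\Phi(\alpha)=\sigma_2(\alpha-x)$ and $\Phi(p)\ge t(p-x)$. In both cases Lemma~\ref{anchor} gives
\[ \int_\alpha^pg\ge t(p-x)-\sigma_j(\alpha-x). \]
Since $g=1$ a.e.~on $(p_0,q)$ and $0\le p-p_1\le\alpha-q$, it follows that
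\begin{align*}
D&\ge(q-p_0)+t(p-x)-\sigma_j(\alpha-x)-(\alpha-q)-t(p-p_0)\\
&=\alpha-x-\sigma_j(\alpha-x)+(1-t)(x-p_0)-2(\alpha-q).
\end{align*}
Comparison with \eqref{flux} proves the lemma.
\end{proof}

\begin{lemma}\label{pointwise}
For a.e.~$x\in Z\cap\overline N$, $z(x)\le\kappa(g(x)-t)$.
\end{lemma}

\begin{proof}
For $m\in\mathbb N$ put $z_{2,m}(v)=\lambda^v\{u>v+1/m\}$, which increases to $z_2$ as $m\to\infty$. Let $(\varphi,j)$ be either $(z_1,1)$ or $(z_{2,m},2)$. In both cases $\varphi(x')\le w_j(\alpha,x')$ whenever $\alpha-x'$ is positive and smaller than a fixed constant. Let $x\in Z\cap(0,y)$ be a density point of $\overline N$ and a Lebesgue point of $\varphi$ and $g$. It suffices to show that $\varphi(x)\le g(x)-t$, and that $\varphi(x)=0$ if $j=2$ and $t>3/4$.

The set $N$ has positive measure in every right neighbourhood of $x$, so the second assertion follows from (III). For the first, Lemma~\ref{anchor} gives $g(x)\ge t$, so assume that $\varphi(x)>0$. If $g(x)=1$, apply (I) with $\alpha\in N$ decreasing to $x$. This gives $\int_x^\alpha\varphi\le(1-t)(\alpha-x)$, and hence $\varphi(x)\le1-t$.

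Suppose that $g(x)<1$, and let $0<\eta<\min\{t,\varphi(x),1-g(x)\}$. Since $\sigma_j'\le1$ and $\sigma_j(h)\ge th$, the set of $\ell\in(0,h)$ with $\sigma_j'(\ell)>t-\eta$ has measure at least $\eta h$. As $h\to0$, all pairs $(x',\ell)\in(x,x+h)\times(0,h)$ outside a set of measure $o(h^2)$ satisfy
\[ \varphi(x')>\varphi(x)-\eta,\qquad g(x'+\ell)<g(x)+\eta<1 . \]
So for small $h$, all three conditions hold on a set of pairs of positive measure. Applying (II) with $\alpha=x'+\ell$ gives $g(x)+\eta\ge\varphi(x)+t-2\eta$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{core}]
Let $x_*=\min Z$. For $q\in\overline N\cap[x_*,y]$, let $\psi(q)$ be the first point of $Z\cup\{y\}$ in $[q,y]$. Put
\[ F=\{x_*\}\cup\psi\big(\overline N\cap[x_*,y]\big). \]
Then $y\in F\subseteq Z\cup\{y\}$. Intervals $[q,\psi(q)]$ with distinct right endpoints are disjoint, so $F\setminus\overline N$ is countable. For the same reason, a limit of distinct points of $F$ lies in $\overline N\cap(Z\cup\{y\})$ and is fixed by $\psi$. So $F$ is closed, and Lemma~\ref{pointwise} gives $z\le\kappa(g-t)$ a.e.~on $F$.

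Let $(p_0,p_1)$ be a component of $[x_*,y]\setminus F$. Then $p_0\in Z$. Put $q=\inf(\overline N\cap(p_0,y])$, so that $q\in\overline N$ and $g=1$ a.e.~on $(p_0,q)$. Write $p_1=\psi(q')$. Here $q'>p_0$, since otherwise $\psi(q')\le p_0$, and therefore $q\le p_1$. Every $q''\in\overline N\cap(p_0,y]$ has $\psi(q'')\ge p_1$, so $Z$ does not meet $(q,p_1)$. Thus Lemma~\ref{window} applies to $(p_0,p_1)$.

Summing over the components, and using the hypothesis of the proposition, gives
\[ H(y,y,y)-H(y,0,0)=\int_{x_*}^yz\le\kappa\int_{x_*}^y(g-t)\le\kappa(s-t)(y-x_*)\le\kappa(s-t)_+\,y.\qedhere \]
\end{proof}

\section{Projections onto lines: Proof of Theorem~\ref{lines}}\label{sectlines}

As before, it may be assumed that $s<\min\{\dim A,1\}$ and that the exceptional set has positive dimension. Take $a\in(s,\dim A)$, and take $t>0$ smaller than the dimension of the exceptional set. Let $(H,\sigma)$ be given by Proposition~\ref{existence} with $k=1$. By \eqref{KT1}, Proposition~\ref{core} applies with $y=1$, and
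\[ a\le H(1,1,1)\le H(1,0,0)+\kappa(s-t)_+\le s+\kappa(s-t)_+ . \]
Since $a>s$, this gives $t\le s-(a-s)/\kappa$. So $t\le(3s-a)/2$ in all cases, and $t\le2s-a$ if $t>3/4$. Letting $a$ and $t$ increase to their limits proves the upper bound. Its sharpness is shown at the end of Appendix~\ref{appendix}. \qed

\appendix
\section{Examples}\label{appendix}

Fix integers $n_k$ with $n_{k+1}/n_k\to\infty$. Given integers $0\le m_k\le n_k$ with $m_k/n_k\to d$, let $F(m_k)$ be the compact set of numbers $\sum_{j\ge1}\varepsilon_j2^{-j}$, where $\varepsilon_j\in\{0,1\}$ and $\varepsilon_j=0$ whenever $m_k<j\le n_k$ for some $k$. The unrestricted digits have lower density $d$, so $\dim F(m_k)=d$; see~\cite[Chapter~1]{BP}. The set lies within $2^{-n_k}$ of $2^{-m_k}\mathbb Z$ for every $k$. The dimension of a product of such sets is the sum of their dimensions: one inequality holds for all products, and the other follows by covering at the scales $2^{-n_k}$.

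Let $\zeta,t>0$ with $\zeta+t\le1$. Put $z_k=\lfloor\zeta n_k\rfloor$, $t_k=\lfloor tn_k\rfloor$, and
\[ \Theta=F(t_k),\qquad A_1=F(z_k+t_k),\qquad A_2=F(z_k). \]
Then $\dim\Theta=t$ and $\dim(A_1\times A_2)=2\zeta+t$. For $\phi\in\Theta$, the set $A_1+2\phi A_2$ lies within $O(2^{-n_k})$ of $2^{-z_k-t_k}\mathbb Z$ for every $k$. Hence
\begin{equation}\label{planar}
\dim(A_1+2\phi A_2)\le\zeta+t,\qquad\phi\in\Theta .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{examples}]
The dimension of the image of $A$ under a linear map depends only on $A$ and the kernel, so linear changes of coordinates are harmless. Let $s_0<s$ be close to $s$, and put $\zeta=a-s_0$.

Suppose that $2s-a-1>0$, and put $t=2s_0-a-1$. Then $\zeta+t=s_0-1<1$. Choose coordinates in which, at an interior parameter, $\gamma=(0,0,1)$ and $\gamma'$ is parallel to $(0,1,0)$. After rescaling the middle coordinate, the function $\phi=-\gamma_1/(2\gamma_2)$ is a bi-Lipschitz map from a subinterval onto $[0,1]$. Let $A=[0,1]\times A_1\times A_2$, which has dimension $1+2\zeta+t=a$. The functional $x_1+2\phi(\theta)x_2$ vanishes on $\gamma(\theta)$, so it factors through $\pi_\theta$. By \eqref{planar}, $\dim\pi_\theta(A)\le1+\zeta+t=s_0$ whenever $\phi(\theta)\in\Theta$. Hence $\dim E_s(A)\ge t$, and letting $s_0\to s$ proves the first bound.

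For the second bound, assume that $2a/3<s\le1+a/3$. Outside this range it is either trivial or weaker than the first. Put $t=s_0-2a/3$, so that $\zeta+2t=s_0-a/3<1$. Let
\[ A=F(z_k+2t_k)\times A_1\times A_2, \]
which has dimension $3\zeta+3t=a$. For $\phi\in\Theta$ and $x\in A$, the number $x_0+\phi x_1+\phi^2x_2$ lies within $O(2^{-n_k})$ of $2^{-z_k-2t_k}\mathbb Z$. So the image of $A$ under
\[ x\mapsto(x_0+\phi x_1+\phi^2x_2,\ x_1+2\phi x_2) \]
can be covered by $O(2^{2z_k+3t_k})$ squares of side $2^{-n_k}$, and has dimension at most $2\zeta+3t=s_0$. The kernel of this map is spanned by $(\phi^2,-2\phi,1)$, which lies on the cone $x_1^2=4x_0x_2$. A linear map takes this cone to the cone over $\gamma_\circ$. Hence $\mathcal E(a,s)\ge t$ for $\gamma_\circ$, and letting $s_0\to s$ completes the proof.
\end{proof}

For the sharpness in Theorem~\ref{lines}, let $a/2<s_0<s\le\min\{a,1\}$, and put $\zeta=a-s_0$ and $t=2s_0-a$. Fix an interior parameter $\theta_0$, and let $v_1=\gamma(\theta_0)$ and $v_2=C\gamma'(\theta_0)$ with $C$ large. The set $A=A_1v_1+A_2v_2$ has dimension $a$. For $\theta$ near $\theta_0$, the set $\rho_\theta(A)$ is a dilate of $A_1+2\phi(\theta)A_2$, where $\phi=\langle v_2,\gamma\rangle/(2\langle v_1,\gamma\rangle)$ is a bi-Lipschitz map from a subinterval onto $[0,1]$. By \eqref{planar}, $\dim\rho_\theta(A)\le s_0$ on a set of parameters of dimension $2s_0-a$, which can be made arbitrarily close to $2s-a$.

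\end{document}
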